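# A short proof of global existence for collisional quantum hydrodynamics in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the two-dimensional quantum hydrodynamics system with collisions has a global finite energy weak solution, in the sense of Antonelli and Marcati, for all finite energy data given by an $H^1$ wave function. The proof starts from the free Schrödinger flow and alternates two explicit perturbations. It uses no nonlinear Schrödinger theory, Strichartz estimate, local smoothing, polar factorization or compactness theorem.

## 1. Introduction

Fix $\hbar>0$, $1\le p<\infty$, and a doping profile $\mathcal C\in L^1\cap L^2(\mathbb R^2)$, possibly zero. The system is

$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}J=0,\\
&\partial_tJ+J+\operatorname{div}\big(\Lambda\otimes\Lambda+\hbar^2\nabla\sqrt\rho\otimes\nabla\sqrt\rho\big)+\nabla P(\rho)+\rho\nabla V=\tfrac{\hbar^2}{4}\nabla\Delta\rho .
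\end{aligned}\tag{1}
$$

Here $J=\sqrt\rho\,\Lambda$ and $P(\rho)=\frac{p-1}{p+1}\rho^{(p+1)/2}$. The field is $\nabla V=K*(\rho-\mathcal C)$ with $K(x)=-x/(2\pi|x|^2)$, so that $-\Delta V=\rho-\mathcal C$.

We use Definitions 2.1 and 2.3 of [1]; all references to [1] are to its arXiv version. A *weak solution* has $\sqrt\rho,\nabla\sqrt\rho,\Lambda\in L^2_{\rm loc}([0,\infty)\times\mathbb R^2)$. It satisfies (1), with its initial data, against test functions in $C_c^\infty([0,\infty)\times\mathbb R^2)$. It also satisfies the generalized irrotationality condition

$$\operatorname{curl}J=2\nabla\sqrt\rho\wedge\Lambda \tag{2}$$

in distributions. It has *finite energy* if

$$E(t)=\int_{\mathbb R^2}\Big(\tfrac{\hbar^2}2|\nabla\sqrt\rho|^2+\tfrac12|\Lambda|^2+\tfrac2{p+1}\rho^{\frac{p+1}2}\Big)dx+E_{\rm el}(t)$$

is finite for almost every $t$. Two forms of the electrostatic energy appear in [1], and we allow either:

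$$E_{\rm el}=\frac12\int|\nabla V|^2dx,\qquad\text{or, if }\mathcal C=0,\qquad E_{\rm el}=-\frac1{4\pi}\iint\log|x-y|\,\rho(x)\rho(y)\,dx\,dy .$$

**Theorem 1.** *Let $\psi_0\in H^1(\mathbb R^2)$, $\rho_0=|\psi_0|^2$ and $J_0=\hbar\operatorname{Im}(\bar\psi_0\nabla\psi_0)$. There is a weak solution on $[0,\infty)\times\mathbb R^2$ with these data. It conserves mass, and*

$$\sqrt{\rho(t)}\in H^1(\mathbb R^2),\qquad\Lambda(t)\in L^2(\mathbb R^2)\qquad\text{for a.e. }t.$$

*If $E_{\rm el}(0)$ is finite, the solution has finite energy. If $\psi_0\ne0$, then $\rho>0$ almost everywhere.*

### Relation to the theorem of Antonelli and Marcati

The main theorem of [1], Theorem 2.4, asserts the existence of a finite energy weak solution under two further hypotheses: $\int\rho_0\log\rho_0<\infty$, and $V(0)\in L^r$ for some $2<r<\infty$.

It follows from Theorem 1, with or without doping. Indeed, for a cutoff $\eta_a=\eta(\cdot/a)$ we have at time zero

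$$\int\eta_a|\nabla V|^2=\int\eta_aV(\rho_0-\mathcal C)+\frac12\int V^2\Delta\eta_a\le\|V\|_r\|\rho_0-\mathcal C\|_{r'}+O(a^{-4/r}),$$

so $E_{\rm el}(0)<\infty$.

Two observations explain why we prove more than the printed statement, and why we take a different route.

1. In [1, Theorem 2.4], $V(0)=-\frac1{2\pi}\log|\cdot|*\rho_0$. If $\rho_0\ne0$, this tends to $-\infty$ at infinity: the convolution with $\log^-$ is bounded, and the one with $\log^+$ diverges by Fatou's lemma. Read literally, the hypothesis therefore admits only $\psi_0=0$. Theorem 1 removes it.

2. The construction in [1] rests on its Lemma A.1. For $\psi\in H^1$ and arbitrary small $\tau,\varepsilon>0$, that lemma asserts the existence of $\tilde\psi\in H^1$ with $|\tilde\psi|=|\psi|$ and $\|\tilde\Lambda-(1-\tau)\Lambda\|_2\le\varepsilon$. This fails for $\psi=(x_1+ix_2)e^{-|x|^2}$. On almost every circle about the origin, $\tilde\Lambda/|\psi|$ has circulation in $2\pi\hbar\mathbb Z$, while $(1-\tau)\Lambda/|\psi|$ has circulation $2\pi\hbar(1-\tau)$. So the error is at least $c\tau$.

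### Previous work and what is new

The only earlier argument I know for this theorem is the fractional step method of [1, 2]. It combines polar factorization, the Cauchy theory of a Schrödinger–Poisson system, the phase update above, uniform Strichartz and local smoothing estimates, and a compactness theorem. Antonelli [3] simplified the passage from a nonlinear Schrödinger solution to the hydrodynamic equations, still using Strichartz estimates.

Other results concern different settings. Zheng [4] treats the collisional system on $\mathbb T^2$ for a class of more regular data without vacuum. Donatelli, Feireisl and Marcati [5] use convex integration on $\mathbb T^3$ for smooth data, without condition (2). Basarić and Tang [6] construct dissipative solutions of the quantum Euler system, which retain a Reynolds stress.

What is new here is Theorem 1 for all $H^1$ data, and its elementary proof. The inputs are the free Schrödinger group, Sobolev embedding, standard convolution estimates and the Borel–Cantelli lemma. The main new device is Lemma 5, which produces the constraint (2) rather than preserving it.

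Several ideas come from elsewhere. Iterating subsolutions is the method of De Lellis and Székelyhidi [7], used for the Cauchy problem by Wiedemann [8]. Time-dependent mollification of subsolutions appears in [9]. Concentration in time with a temporal corrector is due to Cheskidov and Luo [10]. The array of small holes in Section 5 is in the spirit of Cioranescu and Murat [11].

We do not claim an energy inequality, a bound on $E(t)$ that is uniform or integrable in time, or a wave function representation for $t>0$. The scheme of [1] aims at such properties, but they are not part of its theorem or its definition of solution.

## 2. Subsolutions

The substitution $x=\sqrt\hbar\,y$, $J=\sqrt\hbar\,\tilde J$ reduces to $\hbar=1$. It multiplies $P$ by a constant, which plays no role. If $\psi_0=0$, take the zero solution. From now on $\hbar=1$ and $\psi_0\neq0$.

Let $D=(0,\infty)\times\mathbb R^2$, $\nabla^\perp=(-\partial_2,\partial_1)$, and $X=L^1\cap L^{\max(12,p)}(\mathbb R^2)$. We use the norms

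$$\|f\|_*=\int_De^{-t}|f|\,dx\,dt,\qquad\|f\|_w=\int_De^{-t-|x|}|f|\,dx\,dt .$$

Since $K\in L^{4/3}+L^4$, Young's inequality gives $\|K*f\|_4\le C(\|f\|_1+\|f\|_2)$. By Hölder's inequality, $\rho\mapsto\rho\nabla V$ is therefore Lipschitz from bounded subsets of $X$ to $L^1\cap L^3$.

For a vector field $f$, define the symmetric matrix field

$$\mathcal Sf(x)=\frac1\pi\int\frac{y\otimes y}{|y|^4}\,\big(y\cdot f(x-y)\big)\,dy .$$

The kernel $y_iy_jy_k/(\pi|y|^4)$ is divergence free in $j$ away from $0$, and has flux $\delta_{ik}$ through circles about $0$. Hence $\operatorname{div}\mathcal Sf=f$. The kernel lies in $L^{3/2}+L^\infty$, so $\mathcal S:L^1\cap L^3\to C_b$ is bounded.

For $\rho>0$ put

$$U=\frac{\frac12\nabla\rho+iJ}{\sqrt\rho},\qquad T=\operatorname{Re}(\bar U\otimes U),\qquad\Omega=\operatorname{curl}J-2\operatorname{Re}U\wedge\operatorname{Im}U .$$

Thus $U=\nabla\sqrt\rho+i\Lambda$, the matrix $T$ is the quadratic stress in (1), and $\Omega$ is the error in (2).

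**Definition.** A *subsolution* is a triple $(\rho,J,R)$ on $D$ with the following properties.

- **(S1)** $\rho>0$ and $\rho\in C_b((0,\infty);X)$. The functions $\rho,\partial_t\rho,\partial_t^2\rho,J$ are continuous with all their $x$-derivatives. The matrix field $R$ is symmetric and continuous.
- **(S2)** $\||U|^2\|_w+\|R\|_w+\|\Omega\|_*<\infty$.
- **(S3)** In the weak sense, with data $(\rho_0,J_0)$,
$$\partial_t\rho+\operatorname{div}J=0,\qquad\partial_tJ+J+\operatorname{div}(T+R)+\nabla P(\rho)+\rho\nabla V=\tfrac14\nabla\Delta\rho .$$
- **(S4)** The matrix $A:=R-\frac12|\Omega|I$ is uniformly positive definite on every strip $[t_1,t_2]\times\mathbb R^2\subset D$.

We will construct one subsolution and then drive $A$ and $\Omega$ to zero.

**Perturbing a subsolution.** Let a function $n$ and a symmetric matrix field $M$ be compactly supported in $D$. Suppose that $n,M,\partial_tM$ are continuous with all their $x$-derivatives, and that

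$$\partial_tn+\operatorname{div}\operatorname{div}M=0,\qquad|n|\le\rho/2 .$$

In particular $\int n\,dx=0$. Define $\rho'=\rho+n$, $J'=J+\operatorname{div}M$, and

$$R'=R-\partial_tM-M+\tfrac14\Delta n\,I-(T'-T)-\big(P(\rho')-P(\rho)\big)I-\mathcal S(\rho'\nabla V'-\rho\nabla V).$$

Then $(\rho',J',R')$ satisfies (S1)–(S3). We call it an *$\varepsilon$-perturbation* if it also satisfies (S4) and

$$\sup_t\|(1+|x|)\,n(t)\|_X+\int_D|\log(\rho'/\rho)|\le\varepsilon .\tag{3}$$

In both constructions below, $(n,M)$ depends on a parameter and is supported in a fixed compact set. Moreover $M\to0$ uniformly and $\sup_t\|n(t)\|_1\to0$. Since $|n|\le\rho/2$, the left side of (3) tends to zero. The $\mathcal S$ term therefore tends to zero uniformly, and

$$R'=R-\partial_tM+\tfrac14\Delta n\,I-(T'-T)+O(|n|)+o(1).\tag{4}$$

All $O$ and $o$ terms are uniform in $(t,x)$. Off the compact set we have $A'=A+o(1)$, and $A'=A$ outside a fixed strip. So it suffices to check $A'>0$ on the compact set.

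## 3. A first subsolution

**Lemma 2.** *There is a subsolution with $U(t)\in L^2$ for every $t>0$ and $J\in L^1_{\rm loc}([0,\infty);L^1\cap L^2)$. It has mass $\int\rho_0$.*

*Proof.* Let $\psi=e^{it\Delta/2}\psi_0\in C_b(\mathbb R;H^1)$. Put $j=\operatorname{Im}(\bar\psi\nabla\psi)$ and $\Pi=\operatorname{Re}(\nabla\bar\psi\otimes\nabla\psi)$. Direct calculation for Schwartz data, followed by density, gives

$$\partial_t|\psi|^2+\operatorname{div}j=0,\qquad\partial_tj+\operatorname{div}\Pi=\tfrac14\nabla\Delta|\psi|^2,\qquad\operatorname{curl}j=2\operatorname{Im}(\partial_1\bar\psi\,\partial_2\psi).$$

Choose a smooth $s(t)>0$ on $(0,\infty)$, equal to $t^{3/2}$ for $t\le1$ and constant for $t\ge2$. Write $\tau=\min(t,1)$ and $\langle f\rangle=e^{s(t)\Delta}f$. Set

$$\rho=\langle|\psi|^2\rangle>0,\qquad J=\langle j\rangle-\dot s\nabla\rho .$$

The mass is $\int\rho_0$, and $(\rho,J)\to(\rho_0,J_0)$ in $L^1$ as $t\to0$. From $\partial_t\langle f\rangle=\langle\partial_tf\rangle+\dot s\Delta\langle f\rangle$ we obtain

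$$\partial_t\rho+\operatorname{div}J=0,\qquad\partial_tJ+\operatorname{div}\Sigma=\tfrac14\nabla\Delta\rho,$$

where

$$\Sigma=\langle\Pi\rangle-\dot s\big(\nabla\langle j\rangle+\nabla\langle j\rangle^{\mathsf T}\big)+(\ddot s\rho+\dot s^2\Delta\rho)I .$$

These identities also give the regularity in (S1). The momentum equation in (S3) holds in $D$ with the continuous stress

$$\tilde R=\Sigma-T-P(\rho)I-\mathcal S(J+\rho\nabla V).$$

We estimate its terms. We use that $\psi$ is bounded in every $L^q$, $2\le q<\infty$, and that $|\dot s|\lesssim1$ and $\dot s^2/s+|\ddot s|\lesssim\tau^{-1/2}$.

- By Cauchy–Schwarz, $|\nabla\rho|+|J|\lesssim\langle|\psi||\nabla\psi|\rangle\le\sqrt\rho\,\langle|\nabla\psi|^2\rangle^{1/2}$. Hence $|U|^2+|\Omega|\lesssim\langle|\nabla\psi|^2\rangle$, which is bounded in $L^1(\mathbb R^2)$.
- By Jensen's inequality, $P(\rho)\le\langle P(|\psi|^2)\rangle$.
- Since $|\psi||\nabla\psi|$ is bounded in $L^1\cap L^{3/2}$, we have $\|J\|_{L^1\cap L^3}\lesssim s^{-1/3}\lesssim\tau^{-1/2}$. Thus $|\mathcal S(J+\rho\nabla V)|\lesssim\tau^{-1/2}$.
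- The Gaussian bounds $|\nabla^k\langle f\rangle|\lesssim s^{-k/2}e^{2s\Delta}|f|$ give $|\Sigma|\lesssim e^{2s\Delta}(|\nabla\psi|^2+\tau^{-1/2}|\psi|^2)$. Also $e^{2s\Delta}|\psi|^2\lesssim s^{-1/6}\|\psi\|_{12}^2\lesssim\tau^{-1/4}$.

With $f=|\nabla\psi|^2+P(|\psi|^2)\in C_b(\mathbb R;L^1)$, it follows that

$$|\tilde R|+|\Omega|\lesssim e^{2s\Delta}f+\tau^{-3/4}.$$

Let $h_1(t,x_1)=\int e^{2s\Delta}f\,dx_2$ and $h_2(t,x_2)=\int e^{2s\Delta}f\,dx_1$. These functions are continuous, and bounded in $L^1(\mathbb R)$ uniformly in $t$. The Gaussian factorizes, so $e^{2s\Delta}f\lesssim s^{-1/2}\min(h_1,h_2)$. Thus for some constant $C$,

$$|\tilde R|+|\Omega|\le C\tau^{-3/4}\big(1+\min(h_1,h_2)\big).$$

Now set

$$R=\tilde R+(C+1)\tau^{-3/4}\begin{pmatrix}1+h_2(t,x_2)&0\\0&1+h_1(t,x_1)\end{pmatrix}.$$

The added matrix is divergence free, and $A\ge I$. Since $\tau^{-3/4}$ is integrable at $0$, (S2) holds. All terms in the weak formulation are locally integrable up to $t=0$, so (S3) holds with the initial data. ∎

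## 4. Waves remove the stress

We add Schrödinger waves in short bursts. Their quadratic effect has time average of order one, while every error linear in their amplitude has small time average.

**Lemma 3.** *For every $\varepsilon>0$, every subsolution has an $\varepsilon$-perturbation with*

$$\|A'\|_w\le\varepsilon,\qquad\|\Omega'\|_*\le\|\Omega\|_*+\varepsilon,\qquad\||U'-U|^2\|_w\le2\|A\|_w ,$$

*and with $\|U'(t)-U(t)\|_2\le\varepsilon$ for all $t$ outside a set of measure at most $\varepsilon$.*

*Proof.* There is a finite sum

$$B=\sum_jb_j^2\,\xi_j\otimes\xi_j,\qquad b_j\in C_c^\infty(D),\quad\xi_j\text{ constant unit vectors},$$

with $A-B>0$ and $\|A-B\|_w<\varepsilon/2$. To find it, take cutoffs with $\sum\eta_k^2\le1$, with equality on a large compact set. Make their supports so small that $(1-\nu)A\le A_k<A$ on $\operatorname{supp}\eta_k$, for constant matrices $A_k$ and a small $\nu>0$. Then put $B=\sum\eta_k^2A_k$ and diagonalize each $A_k$. Fix $\chi\in C_c^\infty(D;[0,1])$ equal to $1$ on the supports of the $b_j$.

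We use parameters $L$, $\delta$, $\lambda$, chosen in this order; $o(1)$ refers to $\lambda\to\infty$. Take smooth $1$-periodic functions $\tilde g_j\ge0$ with $\int_0^1\tilde g_j^2=1$. Choose their supports disjoint, each of measure at most $\delta^2$ per period. Put

$$g_j(t)=\tilde g_j(\sqrt\lambda\,t),\qquad g=\sum_jg_j,\qquad\bar g=\sum_j\int_0^1\tilde g_j=O(\delta).$$

*The temporal corrector.* The matrix

$$Z=\sum_j(g_j^2-1)\,b_j^2\,\xi_j\otimes\xi_j+L(g-\bar g)\chi I$$

is a finite sum of terms $f(\sqrt\lambda\,t)F(t,x)$, with $f$ periodic of mean zero and $F\in C_c^\infty(D)$. Define $H$ by replacing each $f$ by $\lambda^{-1}h$, where $h$ is periodic and $h''=f$. Then $H$ and $\partial_tH$ tend to zero with all their $x$-derivatives, and $\partial_t^2H=Z+o(1)$.

*The waves.* Put $\theta_j=\lambda\xi_j\cdot x-\frac12\lambda^2t$ and $\beta_j=2g_jb_j\sqrt\rho$, and define

$$\phi=\lambda^{-3}\sum_j\beta_j\cos\theta_j,\qquad n=\operatorname{div}\operatorname{div}(H+\phi I),\qquad M=-\partial_t(H+\phi I).$$

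Each time derivative of $\beta_j$ costs only a factor $\sqrt\lambda$. So $n,M=o(1)$, and differentiation gives

$$U'-U=-i\sum_jg_jb_je^{i\theta_j}\xi_j+o(1),\qquad\operatorname{curl}J'=\operatorname{curl}J+o(1),\tag{5}$$

$$(\partial_t^2+\tfrac14\Delta^2)\phi=\sum_j(\xi_j\cdot\nabla\beta_j)\sin\theta_j+o(1).$$

In the last line, the terms $\mp\frac14\lambda\beta_j\cos\theta_j$ have cancelled.

At any time at most one $g_j$ is nonzero, so the real and imaginary parts of the sum in (5) are parallel. Consequently

$$
\begin{aligned}
T'-T&=\textstyle\sum_jg_j^2b_j^2\,\xi_j\otimes\xi_j+O(g\chi)+o(1),\\
\Omega'-\Omega&=O(g\chi)+o(1),\\
-\partial_tM+\tfrac14\Delta n\,I&=Z+O(g\chi)+o(1).
\end{aligned}
$$

The constants in $O(g\chi)$ depend on the subsolution and the $b_j$, but not on $L,\delta,\lambda$. By (4),

$$A'=A-B+L(g-\bar g)\chi I+O(g\chi)+o(1).$$

Fix $L$ larger than the constant in this last $O(g\chi)$. Then $A'\ge A-B-L\bar g\chi I+o(1)$. This is positive on $\operatorname{supp}\chi$ for small $\delta$ and large $\lambda$, which proves (S4).

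As $\lambda\to\infty$, we have $g\rightharpoonup\bar g$ and $g_j^2\rightharpoonup1$. Since $U'-U$ and $\Omega'-\Omega$ vanish off $\operatorname{supp}\chi$,

$$\limsup\|A'\|_w\le\frac\varepsilon2+O(\delta),\qquad\limsup\|\Omega'-\Omega\|_*=O(\delta),$$

$$\lim\||U'-U|^2\|_w=\|\operatorname{tr}B\|_w<2\|A\|_w .$$

Finally, (5) gives $\|U'(t)-U(t)\|_2=o(1)$ outside a set of times of measure $O(\delta^2)$. Take $\delta$ small and then $\lambda$ large. ∎

## 5. Vortices remove the vorticity

We have $\Omega=\rho\operatorname{curl}(J/\rho)$. To reduce it, we move vorticity into narrow dips of the density. The dips have a profile whose Laplacian dominates all error terms.

**Lemma 4.** *There is an absolute constant $C_0\ge1$ with the following property. For each $\gamma\in(0,1]$ there is a smooth $\Phi$, compactly supported in the open unit disc, such that $N=\Delta\Phi$ satisfies*

$$|\Phi|+|\nabla\Phi|+|\Phi_{11}-\Phi_{22}|+|\Phi_{12}|+\gamma|N|\le C_0,\tag{6}$$

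$$|N|+|\nabla N|+\gamma|\nabla N|^2\le C_0(\Delta N+C_0),\tag{7}$$

$$\gamma\int|\nabla N|^2\ge\tfrac12 .\tag{8}$$

*Proof.* For $r=|x|\le\frac12$, let

$$N=\frac{r^\gamma-1}\gamma+r .$$

On $0<r\le\frac12$ we have

$$|N|\le\min(1/r,1/\gamma),\qquad r^{\gamma-1}\le N_r\le2r^{\gamma-1},\qquad\Delta N=\gamma r^{\gamma-2}+1/r .$$

So the left side of (7) is at most $4\Delta N$ there, and $\gamma\int_{r<1/2}|\nabla N|^2\ge\pi4^{-\gamma}>\frac12$.

Using a fixed cutoff and a multiple of a fixed annular bump, extend $N$ to a radial function with integral zero, supported in $r\le\frac34$. Its $C^2$ norm on $r\ge\frac12$ is bounded independently of $\gamma$. Hence (7) holds for all $r>0$ if $C_0$ is large.

Let $\Phi$ be the compactly supported radial function with $r\Phi_r=\int_0^rsN(s)\,ds$. Then $\Delta\Phi=N$, and $\Phi,\Phi_r$ are uniformly bounded. So is the difference of the eigenvalues of the Hessian,

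$$\Phi_{rr}-\Phi_r/r=r^{-2}\int_0^rs^2N_r(s)\,ds .$$

This proves (6).

Finally, $N\in H^1$, and $\Delta N$ has no mass at the origin because $rN_r\to0$. Mollify $\Phi$ at a small scale. This preserves (6) and (7) by Jensen's inequality, and (8) by convergence in $H^1$. ∎

**Lemma 5.** *There are absolute constants $\vartheta\in(0,1)$ and $C$ such that, for every $\varepsilon>0$, every subsolution has an $\varepsilon$-perturbation with*

$$\|\Omega'\|_*\le\vartheta\|\Omega\|_*,\qquad\||U'-U|^2\|_*+\|A'-A\|_w\le C\|\Omega\|_* .$$

*Proof.* We may assume $\Omega\not\equiv0$. Choose finitely many disjoint closed cubes in $\{\Omega\ne0\}$ that carry at least half of $\|\Omega\|_*$. Take them so small that $\rho$, $|\Omega|$ and $e^{-t}$ vary by at most a factor $2$ on each.

We describe the perturbation on one cube $Q=Q_t\times Q_x$. There

$$\rho_Q\le\rho\le2\rho_Q,\qquad m\le\sigma\Omega\le2m,$$

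with constants $\rho_Q,m>0$ and $\sigma=\pm1$. By (S4), we can fix $\kappa\in(\frac14,\frac12)$ with

$$R\ge\frac{|\Omega|}{4\kappa}I\quad\text{on }Q.\tag{9}$$

Fix $\chi\in C_c^\infty(\operatorname{int}Q_t;[0,1])$ equal to $1$ on half of $Q_t$. Divide $Q_x$ into squares of side $2\ell$ with centres $x_j$; we will let $\ell\to0$. Take $\Phi$ from Lemma 4 with $\gamma=m\ell^2/\rho_Q$, put $\alpha=1/(4C_0)$, and define

$$\phi=\alpha m\,\chi(t)\,\ell^4\sum_j\Phi\Big(\frac{x-x_j}\ell\Big),\qquad n=\Delta\phi,$$

$$M=-\partial_t\phi\,I+\kappa\sigma\begin{pmatrix}-2\phi_{12}&\phi_{11}-\phi_{22}\\\phi_{11}-\phi_{22}&2\phi_{12}\end{pmatrix}.$$

Then $\operatorname{div}M=-\nabla\partial_t\phi+\kappa\sigma\nabla^\perp n$, so $\partial_tn+\operatorname{div}\operatorname{div}M=0$. By (6), we have $|n|\le\rho_Q/4$, and $M$, $\partial_tM$, $\nabla\partial_t\phi$ are $O(\ell^2)$.

*Error terms.* On $Q$, put

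$$F=\frac{|\nabla n|^2}{\rho'},\qquad G=\Delta n+m .$$

In each small square, $G\ge\alpha m\chi(\Delta N+C_0)+\frac34m$. So for $\ell\le1$, (7) gives

$$G\ge\tfrac34m,\qquad F\le\tfrac13G,\qquad|n|+|\nabla n|\le C_0\ell\,G .\tag{10}$$

Thus $n$, $\nabla n$ and every $o(1)$ term are $o(G)$. Also $\int_{Q_x}G\,dx=m|Q_x|$, so $\sup_t\|n(t)\|_1\to0$ and (4) applies.

Write $U'=U+W+W_1$, where

$$W=\frac{\frac12\nabla n+i\kappa\sigma\nabla^\perp n}{\sqrt{\rho'}},\qquad W_1=\Big(\sqrt{\rho/\rho'}-1\Big)U-\frac{i\nabla\partial_t\phi}{\sqrt{\rho'}} .$$

Both $U$ and $W_1$ are bounded on $Q$, and both $W$ and $W_1$ are $o(G)$. So every real quadratic form $q$ satisfies $q(U')=q(U)+q(W)+o(G)$. Since $\kappa<\frac12$,

$$\operatorname{Re}(\bar W\otimes W)\le\tfrac14F\,I,\qquad2\operatorname{Re}W\wedge\operatorname{Im}W=\kappa\sigma F .$$

Moreover $\operatorname{curl}J'=\operatorname{curl}J+\kappa\sigma\Delta n$.

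*Positivity.* Set

$$Y=|\Omega|+\kappa(\Delta n-F).$$

By (10), $Y\ge G/6$. The preceding formulas, together with (4) and (9), give

$$\sigma\Omega'=(1+o(1))\,Y,\qquad R'\ge R+\tfrac14(\Delta n-F)I+o(G)\ge\Big(\frac1{4\kappa}+o(1)\Big)Y\,I .$$

Because $\frac1{4\kappa}>\frac12$, (S4) holds for small $\ell$.

*The gain.* For each $t$ we have $\int_{Q_x}\Delta n\,dx=0$. By (8) and $\rho'\le\frac94\rho_Q$,

$$\int_{Q_x}F\,dx\ge\frac{\alpha^2}{18}\,m\,\chi(t)^2\,|Q_x| .$$

Hence, with an absolute constant $c>0$,

$$\int_Qe^{-t}|\Omega'|=(1+o(1))\int_Qe^{-t}\big(|\Omega|-\kappa F\big)\le(1-c+o(1))\int_Qe^{-t}|\Omega| .$$

Summing over the cubes proves the first claim with $\vartheta=1-c/4$.

For small $\ell$, the same formulas give $|U'-U|^2+|A'-A|\le CG$ on $Q$, with $C$ absolute. We also have $\int_Qe^{-t}G\le\int_Qe^{-t}|\Omega|$. Off the cubes, $U'=U$ and $A'=A+o(1)$. This proves the second claim. ∎

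## 6. Proof of Theorem 1

Let $(\rho_1,J_1,R_1)$ be the subsolution of Lemma 2. Pass from the $k$th subsolution to the next with $\varepsilon=2^{-k}$, using Lemma 3 for odd $k$ and Lemma 5 for even $k$. For odd $k$,

$$\|\Omega_{k+1}\|_*\le\|\Omega_k\|_*+2^{-k},\qquad\|\Omega_{k+2}\|_*\le\vartheta\|\Omega_{k+1}\|_*,$$

$$\|A_{k+1}\|_w\le2^{-k},\qquad\|A_{k+2}\|_w\le2^{-k}+C\|\Omega_{k+1}\|_* .$$

Thus $\|\Omega_k\|_*$ and $\|A_k\|_w$ decay geometrically. So do $\|R_k\|_w$ and $\||U_{k+1}-U_k|^2\|_w$.

**The limit is a weak solution.** The sequence $U_k$ converges to some $U$, almost everywhere and in $L^2_{\rm loc}([0,\infty)\times\mathbb R^2)$. By (3), $\rho_k$ converges to some $\rho$ in $X$, uniformly in $t$. The mass is unchanged at each step, so it equals $\int\rho_0$. Also by (3), $\log\rho_k$ has a finite limit almost everywhere, so $\rho>0$ almost everywhere.

Since $\sqrt{\rho_k}\to\sqrt\rho$ in $L^\infty_tL^2_x$, we have $\operatorname{Re}U=\nabla\sqrt\rho$. Define $\Lambda=\operatorname{Im}U$ and $J=\sqrt\rho\,\Lambda$. In $L^1_{\rm loc}([0,\infty)\times\mathbb R^2)$,

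$$J_k\to J,\qquad T_k\to\Lambda\otimes\Lambda+\nabla\sqrt\rho\otimes\nabla\sqrt\rho,\qquad P(\rho_k)\to P(\rho),$$

$$\rho_k\nabla V_k\to\rho\nabla V,\qquad R_k\to0,\qquad\Omega_k\to0 .$$

Passing to the limit in (S3) gives (1) with the initial data. Passing to the limit in the definition of $\Omega_k$ gives (2).

**The kinetic and internal energies are finite.** For even $k$, Lemma 5 and Cauchy–Schwarz give

$$\int_0^\infty e^{-t}\|U_{k+1}(t)-U_k(t)\|_2\,dt\le(C\|\Omega_k\|_*)^{1/2},$$

which is summable in $k$. For odd $k$, Lemma 3 gives $\|U_{k+1}(t)-U_k(t)\|_2\le2^{-k}$ outside a set of times of measure at most $2^{-k}$. By the Borel–Cantelli lemma, almost every $t$ lies in only finitely many of these sets. Each increment is continuous with compact support, so

$$\sum_k\|U_{k+1}(t)-U_k(t)\|_2<\infty\qquad\text{for a.e. }t.$$

As $U_1(t)\in L^2$, we conclude that $U(t)\in L^2(\mathbb R^2)$ for almost every $t$. The internal energy is finite because $\rho(t)\in X$.

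**The electrostatic energy is finite.** Fix $t$ and write

$$\rho(t)=\rho_0-\operatorname{div}v+h,\qquad v=\int_0^tJ_1\,dt',\qquad h=\rho(t)-\rho_1(t).$$

By Lemma 2, $v\in L^1\cap L^2$. By (3), $(1+|x|)h\in L^1\cap L^2$, and $\int h=0$.

Plancherel's theorem gives $K*\operatorname{div}v\in L^2$. It also gives $K*h\in L^2$, because $\hat h\in L^2$ and $|\hat h(\xi)|\le C|\xi|$. So $\nabla V(0)\in L^2$ implies $\nabla V(t)\in L^2$.

For a nonnegative density in $L^1\cap L^2$, the logarithmic form of $E_{\rm el}$ is finite exactly when $\int\rho\log(1+|x|)\,dx<\infty$. Testing the decomposition with $\min(\log(1+|x|),a)$ and letting $a\to\infty$ gives

$$\int\rho(t)\log(1+|x|)\,dx\le\int\rho_0\log(1+|x|)\,dx+\|v\|_1+\||x|h\|_1 .$$

So this form also remains finite if it is finite initially. This completes the proof. ∎
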